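# The elliptic representation of Painlevé VI on the whole universal covering, and its poles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guzzetti's elliptic representation describes a Painlevé VI transcendent with non-real exponent in a pole-free spiral domain near a critical point. For all values of the parameters, we extend it to the whole universal covering of a punctured neighbourhood, with errors that decay uniformly in the sheet. For non-degenerate exponents the representation holds, outside a compact set, on horodiscs of any size. We locate all but finitely many poles there and prove that their number grows cubically, with an explicit constant. For the quantum cohomology of $\mathbb P^2$ we locate all but finitely many poles on the entire universal covering of $\mathbb P^1\setminus\{0,1,\infty\}$. We also prove that the known forms of critical expansion are exhaustive.

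## 1. Setting and known results

Consider PVI with arbitrary complex parameters
$$\alpha=\theta_\infty^2/2,\qquad \beta=-\theta_0^2/2,\qquad \gamma=\theta_1^2/2,\qquad \delta=(1-\theta_x^2)/2 .$$
The equation PVI$_\mu$ of [G1] is the case $\theta_\infty=2\mu-1$, $\theta_0=\theta_1=\theta_x=0$.

The half-plane $\mathbb H=\{\operatorname{Re}t<0\}$ is the universal covering of $\mathbb P^1\setminus\{0,1,\infty\}$, through
$$q=e^t,\qquad x=16q\prod_{l\ge1}\Big(\frac{1+q^{2l}}{1+q^{2l-1}}\Big)^8 .$$
Every solution is meromorphic on $\mathbb H$. For small $r$, the horodisc $|q|<r$ is the universal covering of a punctured neighbourhood of $x=0$. As $r\to1$ the horodiscs exhaust $\mathbb H$. We write $q^k=e^{kt}$.

Put $\Delta_l(Y)=1-2q^lY+q^{2l}$ and
$$E_0(Y,q)=\frac2{1-Y}\prod_{l\ge1}\Big(\frac{\Delta_l(Y)}{\Delta_l(-1)}\Big)^{2(-1)^{l-1}} .$$
This is the product formula for $\mathrm{sn}^{-2}$. For even $n$ put $(a_n,b_n,E_n)=(\theta_\infty,\theta_1,E_0)$. For odd $n$ put $(a_n,b_n,E_n)=(\theta_0,\theta_x,x/E_0)$.

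The elliptic form of PVI, due to Fuchs and Painlevé (see [Ma]), says that $y=E_0(\cosh u,q)$ solves PVI if and only if
$$\frac{d^2u}{dt^2}=\sum_{l\in\mathbb Z}V_l'(u-lt),\qquad V_l(w)=\frac{a_l^2}{\cosh w-1}-\frac{b_l^2}{\cosh w+1}. \tag{1}$$
For every $n$ one has $y=E_n(\cosh(u-nt),q)$. The reflections $u\mapsto2nt-u$ preserve (1) and $y$. We call the $n$-th term of (1) *wall $n$*.

The best previous results known to me are the following.

* Extending Jimbo's work [J], Guzzetti ([G1] for PVI$_\mu$, [G2] in general) constructed a solution $y_{\nu,s}$ for each $\nu\notin(-\infty,0]\cup[1,\infty)$ and $s\neq0$. It is given by
$$u=\log X+v(X,Z),\qquad X=sq^\nu,\quad Z=q/X,\quad v(0,0)=0, \tag{2}$$
where $v$ is holomorphic for small $X,Z$. In his notation $\nu=\nu_2=1-\sigma$ and $s=e^{i\pi\nu_1}$. For non-real $\nu$, other spiral domains are reached by the shifts $\nu\mapsto\pm\nu+2N$, with a radius $r_N$ for each $N$.
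* Guzzetti [G3] located the poles with bounded $\arg x$. Shimomura [S1] studied continuation around $x=0$, established spiral sequences of poles, and proved convergence of the logarithmic series. See [S2] for the PV counterpart. Global descriptions of the poles are available for the explicitly solvable Picard and Hitchin equations; see [G3].
* For generic monodromy the tau function has convergent conformal block and Fredholm determinant representations [GIL, GL].
* The known critical behaviours are listed in [BG] and [G4], and [G4] conjectures that its list is complete. Vyugin [V] represents arbitrary solutions through convergent power-logarithmic series, but to my knowledge does not derive the list. Limit sets of solutions are studied in [HJR].

I claim no novelty for a single expansion near one wall, or for passing from one wall to the next. What is new is the control of all walls at once, with decaying errors and on horodiscs of any size, the consequences of this control, and the exhaustiveness in Theorem 5.

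## 2. Results

Put $A_n=a_n^2-b_n^2$, $B_n=a_n^2+b_n^2$ and
$$\mathcal R_n(k)=1-\frac{2B_n}{k^2}+\frac{A_n^2}{k^4}=\Big(1-\frac{(a_n+b_n)^2}{k^2}\Big)\Big(1-\frac{(a_n-b_n)^2}{k^2}\Big).$$
Fix a non-real $\nu$ and $s\ne0$. For $n\ge1$ let $k_n=\nu-n$ and $n'=n+1$. For $n\le0$ let $k_n=n-\nu$ and $n'=n-1$. Set $R_n=\mathcal R_n(k_n)$ and
$$W_0=q^{-\nu}/s,\qquad W_1=sq^{\nu-1},\qquad W_{n'}=\frac{W_n}{R_nq}. \tag{3}$$
In each direction the recursion stops at the first $n$ with $R_n=0$, if there is one. Only the indices so reached are used. We call $\nu$ *non-degenerate* if no $R_n$ vanishes.

We have $W_n=c_nq^{k_n}$ with constants $c_n\neq0$. Put $M_n=\max(|W_n|,|W_n|^{-1})$ if $R_n\ne0$, and $M_n=\max(|W_n|,1)$ if $R_n=0$.

**Theorem 1 (global representation).** Let $0<\rho<1$ and $0<d\le\min(1,|\operatorname{Im}\nu|)$. There are positive constants $C$, $k_*$ and $\rho_*\le\rho$, depending only on $\rho$, $d$ and the $\theta$'s, with the following properties. Let $\rho_n=\rho$ if $|k_n|\ge k_*$, and $\rho_n=\rho_*$ otherwise.

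(a) On $S_n=\{t:|q|M_n<\rho_n\}$ we have $y_{\nu,s}=E_n(Y_n,q)$, where
$$Y_n=\frac12\Big(W_n+\frac{R_n}{W_n}\Big)-\frac{A_n}{k_n^2}+\sum_{j\ge1}\sum_{|m|\le j+1}c^{(n)}_{jm}q^jW_n^m,\qquad \sum_{j,m}|c^{(n)}_{jm}|\rho_n^j\le\frac C{|k_n|^2}. \tag{4}$$
If $R_n=0$, only $m\ge0$ occurs. In particular the double sum is $O(|q|M_n^2/|k_n|^2)$.

(b) The sets $S_n$ cover a horodisc $|q|\le r_0$, with $r_0$ independent of $s$.

(c) If $\nu$ is non-degenerate and $r<\rho^2$, they cover the horodisc $|q|\le r$ up to a compact set. This set is empty when $|\operatorname{Im}\nu|$ exceeds a constant depending only on $r$, $\rho$ and the $\theta$'s.

Since $\rho$ is arbitrary, (c) applies to every $r<1$.

**Theorem 2 (all the poles).** Let $\nu$ be non-real and non-degenerate, and let $\varepsilon>0$. To each *label* $(n,m,\pm)$, with $n$ even and $m\in\mathbb Z$, attach the point
$$t^\pm_{n,m}=\frac1{k_n}\Big(2\pi i m+\log\frac{(k_n\pm\theta_\infty)^2-\theta_1^2}{c_nk_n^2}\Big).$$
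With finitely many exceptions, each label with $\operatorname{Re}t^\pm_{n,m}\le-\varepsilon/2$ gives a pole of $y_{\nu,s}$ at
$$t^\pm_{n,m}+O\big(|\exp t^\pm_{n,m}|\,|k_n|^{-3}\big). \tag{5}$$
Counted with multiplicity, these account for all but finitely many poles in $\operatorname{Re}t\le-\varepsilon$. When $|\operatorname{Im}\nu|$ exceeds a constant depending only on $\varepsilon$ and the $\theta$'s, there are no exceptions and (5) is uniform in $\nu,s$.

The number of poles with $\operatorname{Re}t\le-\varepsilon$ and $|t|\le T$, counted with multiplicity, is
$$\frac{(\operatorname{Im}\nu)^2}{6\pi\varepsilon^2}\,T^3+O(T^2). \tag{6}$$

Any fixed finite family of spirals contains only $O(T)$ of these poles.

**Corollary 3 (Picard limits and connection formulae).** Let $\nu$ be non-real and non-degenerate. Put $s_+=s/\prod_{n\ge1}R_n$ and $s_-=s\prod_{n\le0}R_n$. Uniformly on $S_n$, as $n\to\pm\infty$,
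$$y_{\nu,s}=E_0\big(\cosh(\nu t+\log s_\pm+O(1/|n|)),\,q\big).$$
Moreover
$$\frac{s_-}{s_+}=\frac{\prod_\pm\big(\cos\pi(\theta_\infty\pm\theta_1)-\cos\pi\nu\big)\big(\cos\pi(\theta_0\pm\theta_x)+\cos\pi\nu\big)}{\sin^4\pi\nu}.$$
For PVI$_\mu$, choose roots with $\sqrt{s_-}/\sqrt{s_+}=(\cos\pi\theta_\infty-\cos\pi\nu)/(1-\cos\pi\nu)$. The monodromy triple of [G1] is then
$$x_0=2\cos\frac{\pi\nu}2,\qquad x_1=\sqrt{s_-}+\frac1{\sqrt{s_+}},\qquad x_\infty=e^{-i\pi\nu/2}\sqrt{s_-}+\frac{e^{i\pi\nu/2}}{\sqrt{s_+}}. \tag{7}$$

Thus the transcendent approaches a Picard solution as one winds around $x=0$ in either direction. Such a limit is suggested heuristically by [GIL] together with Zamolodchikov's large-dimension asymptotics of conformal blocks. Neither is used here.

**Corollary 4 (quantum cohomology of $\mathbb P^2$).** Consider the solution of PVI$_{\mu=-1}$ with triple $(3,3,3)$. The representations of Theorem 1, taken at all cusps, cover $\mathbb H$ up to a compact set. Formula (5), taken at all cusps, locates all but finitely many of its poles in $\mathbb H$.

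**Theorem 5 (completeness).** Every solution of PVI has one of the following convergent expansions as $\operatorname{Re}t\to-\infty$ with $\operatorname{Im}t$ bounded. In (II) and (III), $y=E_n(Y,q)$ with $n\in\{0,1\}$.

* **(I)** The expansion (2), with $0<\operatorname{Re}\nu<1$.
* **(II)** $Y=Y_*+\sum_{j\ge1}q^jp_j(Y_*,Y_*')$. Here $p_j$ is a polynomial of degree at most $2j$, and for some $k\in i\mathbb R$, possibly zero,
$$Y_*''=k^2Y_*+A_n,\qquad Y_*'^2=k^2(Y_*^2-1)+2A_nY_*+2B_n. \tag{8}$$
* **(III)** $Y=H(q,(c+\tilde c\,t)q^k)$, with $k\in\{\pm a_n\pm b_n\}$ and $\operatorname{Re}k>0$. Here $H$ is holomorphic near $0$, $H(0,z)=z-A_n/k^2$, and $\tilde c=0$ unless $k$ is an integer. Given $n$ and $k$, only $c$ depends on the solution.

If $k$ is non-real, and $Y_*$ is non-constant in (II) or $c\neq0$ in (III), then the solution is some $y_{\nu,s}$ with non-real $\nu$.

This answers the completeness question of [G4] as regards the forms of the expansions. I do not verify the side conditions in that table, such as the criteria for $\tilde c=0$.

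The logarithm-free series not covered by Theorem 1 involve only real powers of $q$, so they already converge on a whole horodisc. Hence every solution without logarithms is described on the full universal covering of a punctured neighbourhood. The logarithmic solutions are described here only for bounded $\arg x$.

## 3. Local coordinates

### Between two walls

The right side of (1) equals $\Phi(e^u,qe^{-u})$, where $\Phi$ is holomorphic near $(0,0)$ and vanishes there. Indeed, its $l$-th term is a power series without constant term in $q^{-l}e^u$ if $l\le0$, and in $q^le^{-u}$ if $l\ge1$. Substituting (2) gives
$$\big(\nu X\partial_X+(1-\nu)Z\partial_Z\big)^2v=\Phi(Xe^v,Ze^{-v}). \tag{9}$$
The numbers $i\nu+j(1-\nu)$, with integers $i,j\ge0$ not both zero, are bounded away from zero. So (9) has a *unique* formal solution with $v(0,0)=0$. It converges, by contraction in the algebra of absolutely convergent series on a small bidisc. This is the solution $y_{\nu,s}$.

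### Across a wall

Fix $n$ and drop it from $A_n,B_n,\mathcal R_n$. Put
$$w=u-nt,\qquad Y=\cosh w,\qquad P=Y',\qquad K=w'^2-2V_n(w).$$
The other walls contribute the potential
$$U(Y,q)=\sum_{l\ge1}\big(a_{n+l}^2J_l(Y)+b_{n+l}^2J_l(-Y)\big),\qquad J_l(Y)=\frac{4q^l\big((1+q^{2l})Y-2q^l\big)}{\Delta_l(Y)^2}.$$
This is a function of $q$ and $qY$. Hence $U_Y=q\,g(q,qY)$, with $g$ holomorphic near $(0,0)$. Equation (1) becomes
$$Y'=P,\qquad P'=KY+A+(Y^2-1)U_Y,\qquad K'=2PU_Y, \tag{10}$$
restricted to the zero set of the first integral
$$I=P^2-K(Y^2-1)-2AY-2B .$$
System (10) is regular at $Y=\pm1$, so it passes through the poles of $y$.

Where $K=\kappa^2\ne0$, put
$$\xi=Y+A/\kappa^2+P/\kappa,\qquad \tilde\xi=Y+A/\kappa^2-P/\kappa .$$
The condition $I=0$ reads $\xi\tilde\xi=\mathcal R(\kappa)$. For $\xi\ne0$ the pair $(\xi,\kappa)$ is a coordinate system on $I=0$. Differentiating, and using $I=0$, we find that (10) is equivalent to
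$$\kappa'=\tfrac12U_Y\Big(\xi-\frac{\mathcal R(\kappa)}\xi\Big),\qquad \xi'=\kappa\xi-\frac{2U_Y}{\kappa^3}\Big(A\xi+B-\frac{A^2}{\kappa^2}\Big), \tag{11}$$
where $Y=\frac12(\xi+\mathcal R(\kappa)/\xi)-A/\kappa^2$.

## 4. The uniform estimate

Let $\mathcal A_\rho$ be the Banach algebra of series $\sum_{j\ge0}\sum_{|m|\le j}c_{jm}q^jW^m$ with norm $\sum|c_{jm}|\rho^j$. Its elements converge for $|q|\max(|W|,|W|^{-1})\le\rho$. Let $\mathcal A^0_\rho$ be the ideal of series without constant term.

Let $|\operatorname{Im}k|\ge d$, where $0<d\le1$, and put $D=q\partial_q+kW\partial_W$. Along $W=cq^k$ the operator $D$ is $d/dt$. Its eigenvalues $j+mk$ on $\mathcal A_\rho^0$ have modulus at least $d$, so $\|D^{-1}\|\le1/d$ there.

Substituting $\xi=We^\varphi$ and $\kappa=k+\psi$ in (11) gives
$$D\psi=F_1,\qquad D\varphi=\psi+F_2, \tag{12}$$
where
$$F_1=\tfrac12\,g(q,qY)\big(qWe^\varphi-\mathcal R(\kappa)qW^{-1}e^{-\varphi}\big),$$
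$$F_2=-2\kappa^{-3}g(q,qY)\big(Aq+(B-A^2\kappa^{-2})qW^{-1}e^{-\varphi}\big),$$
$$qY=\tfrac12\big(qWe^\varphi+\mathcal R(\kappa)qW^{-1}e^{-\varphi}\big)-Aq\kappa^{-2}.$$
The coefficient of $q^j$ in $F_1,F_2$ involves only lower coefficients of $\varphi,\psi$. So (12) has a unique formal solution without constant terms.

**Lemma 6.** (a) For all sufficiently small $\rho_*$, and all $k$ with $|\operatorname{Im}k|\ge d$, this solution lies in $\mathcal A^0_{\rho_*}$ and $\|\varphi\|+\|\psi\|\le C\rho_*$.

(b) For every $\rho<1$ there is $k_*$ such that, if also $|k|\ge k_*$, it lies in $\mathcal A^0_\rho$ and
$$\|\varphi\|\le C|k|^{-2},\qquad\|\psi\|\le C|k|^{-1}.$$

In both cases all $\Delta_l(\pm Y)$ are invertible in the algebra. The constants depend only on $d$, the $\theta$'s and, in (b), on $\rho$.

*Proof.* (a) On the ball $\|\varphi\|,\|\psi\|<d/2$ we have $\|\kappa^{-1}\|\le2/d$ and $\|qY\|=O(\rho_*)$. So the $\Delta_l(\pm Y)$ are invertible, and $F_1,F_2$ are holomorphic maps into $\mathcal A^0_{\rho_*}$ of norm $O(\rho_*)$. By Cauchy's estimates, the map
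$$(\varphi,\psi)\mapsto(D^{-2}F_1+D^{-1}F_2,\;D^{-1}F_1)$$
is a contraction of the ball of radius $d/4$ when $\rho_*$ is small.

(b) Here neither $F_1$ nor $D^{-1}$ is small. The point is that two consecutive divisors cannot both be small, except across terms of negligible size.

*Step 1: reduction.* Let $Y^\circ=(W+W^{-1})/2$. Then
$$\Delta_l(\pm Y^\circ)=(1\mp q^lW)(1\mp q^lW^{-1})$$
has an inverse of norm at most $(1-\rho)^{-2}$. So the $\Delta_l(\pm Y)$ are uniformly invertible for $\|qY-qY^\circ\|\le(1-\rho)^2/4$, and $g(q,qY)$ is bounded and holomorphic there. On a fixed small ball in $(\varphi,\psi)$, for large $|k|$, it follows that
$$F_1=f_1+f_2\varphi+Q(\varphi)+O(|k|^{-2}),\qquad F_2=O(|k|^{-3}). \tag{13}$$
Here $f_i=(W\partial_W)^iU(Y^\circ,q)$, and $Q$ is holomorphic, independent of $k$, and $O(\|\varphi\|^2)$. By Cauchy's estimates, the two $O$-terms in (13) have Lipschitz constants of the same orders on a smaller ball.

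*Step 2: the linear part.* The series $f_1,f_2$ do not depend on $k$ and belong to $\mathcal A_{\rho'}$ for every $\rho'<1$. So their terms with $j>|k|/2$ have exponentially small total norm in $\mathcal A_\rho$. They have no terms with $m=0$, so all their other terms satisfy $|j+mk|\ge|k|/2$. Therefore
$$\|D^{-1}f_1\|=O(|k|^{-1}),\qquad\|D^{-2}f_1\|=O(|k|^{-2}).$$
Multiplication by a term of $f_2$ with $j\le|k|/2$ shifts the eigenvalue of a monomial by at least $|k|/2$. One of the two eigenvalues thus has modulus at least $|k|/4$, and the other at least $d$. So the operator $D^{-2}\circ f_2\circ D^{-2}$ on $\mathcal A^0_\rho$ has norm $O(|k|^{-2})$.

Let $L\varphi=D^{-2}(f_2\varphi)$. Then $\|L\|=O(1)$ and $\|L^2\|=O(|k|^{-2})$. Hence
$$(1-L)^{-1}=(1+L)(1-L^2)^{-1}$$
is bounded uniformly for large $|k|$.

*Step 3: contraction.* Solutions of (12) are the fixed points of
$$(\varphi,\psi)\mapsto\Big((1-L)^{-1}\big[D^{-2}(F_1-f_2\varphi)+D^{-1}F_2\big],\;D^{-1}F_1\Big).$$
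Consider the set $\|\varphi\|\le C_1|k|^{-2}$, $\|\psi\|\le C_1|k|^{-1}$. On it the two components have norms at most
$$C(|k|^{-2}+C_1^2|k|^{-4})\quad\text{and}\quad C(|k|^{-1}+C_1|k|^{-2}).$$
So the set is preserved if $C_1=2C$ and $|k|$ is large.

The first component has Lipschitz constant $O(|k|^{-2})$ in both variables. The second has Lipschitz constants $O(1)$ in $\varphi$ and $O(|k|^{-2})$ in $\psi$. In the norm $\max(|k|\|\varphi\|,\|\psi\|)$ the map therefore contracts by a factor $O(1/|k|)$. ∎

## 5. Proof of Theorem 1

**The series.** Apply Lemma 6 at wall $n$ with $k=k_n$. The resulting $Y$ differs from the first two terms of (4) by
$$\tfrac12W(e^\varphi-1)+\tfrac12W^{-1}\big(\mathcal R(\kappa)e^{-\varphi}-\mathcal R(k)\big)-A(\kappa^{-2}-k^{-2}).$$
Each bracket has no constant term and has norm $O(|k|^{-2})$. This follows from part (b) when $|k|\ge k_*$, and from part (a) for bounded $k$. This gives (4).

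Suppose $R_n=0$. The $q^0$ coefficients of $K$ and $Y$ are $k^2$ and $W/2-A/k^2$. By (10), the coefficients $K^{(j)},Y^{(j)}$ of $q^j$ satisfy
$$D(q^jK^{(j)})=\cdots,\qquad(D^2-k^2)(q^jY^{(j)})=q^jK^{(j)}Y^{(0)}+\cdots .$$
The dots are $q^j$ times polynomials in lower coefficients and their $W\partial_W$-derivatives. For $j\ge1$ both operators are diagonal with non-zero eigenvalues, since $k$ is non-real. By induction no negative power of $W$ occurs. So the series converges on the larger set $S_n$ defined in this case.

In all cases $y_n=E_n(Y_n,q)$ is a solution of PVI on the convex set $S_n$. When $R_n=0$ this uses the identity theorem.

**Gluing.** Each wall has an inner end variable $X=1/W_n$. If $R_n\ne0$ it also has an outer end variable $X=W_n/R_n$. For either choice put $Z=q/X$.

The quantities $q$, $qW_n$ and $q/W_n$ are constant multiples of non-constant monomials in $X,Z$. Hence $2XY_n$ is holomorphic in $(X,Z)$ near the origin, with value $1$ there. So is
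$$XY_n+\sqrt{(XY_n)^2-X^2}=:e^{-v}.$$
Thus $Y_n=\cosh(\log X+v)$, with $v$ holomorphic and $v(0,0)=0$.

By (3), the facing end variables of two adjacent walls have product $q$. These pairs are $(1/W_0,1/W_1)$ and $(W_n/R_n,1/W_{n'})$. In such a pair, call $X$ the variable of the even wall and $Z$ that of the odd wall. Then $X$ is a constant times a non-real power of $q$.

The even wall gives a solution $u=\log X+v$ of (1). The odd wall gives a solution
$$u=t-(\log Z+\tilde v)=\log X-\tilde v .$$
Since (12) holds identically in $(q,W)$, both $v$ and $-\tilde v$ solve the same equation (9). By uniqueness they coincide.

So the two wall solutions agree wherever $X$ and $Z$ are small. This is a non-empty open set of $t$, because the exponent is non-real. For the pair $(0,1)$ we have $X=sq^\nu$, and the common solution is $y_{\nu,s}$. Induction and the identity theorem prove (a).

**Covering.** Call $t$ *bad* for the pair $(0,1)$ if $|qW_0|\ge\rho_0$ and $|qW_1|\ge\rho_1$. Call it bad for the pair $(n,n')$ if $|q/W_n|\ge\rho_n$ and $|qW_{n'}|\ge\rho_{n'}$. By (3) these conditions read, respectively,
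$$\rho_0/|q|\le|W_0|\le1/\rho_1,\qquad\rho_{n'}|R_n|\le|W_n|\le|q|/\rho_n. \tag{14}$$

Suppose $t$ is bad for no pair. Then $|qW_n|<\rho_n$ for $n=0$ or $n=1$. Move outward until $|q/W_n|<\rho_n$ or $R_n=0$. This eventually happens, since $R_n\to1$ and $|q|<1$. The inequality $|qW_n|<\rho_n$ persists at each step. So $t\in S_n$, provided $|q|<\rho_n$ in the case $R_n=0$.

Conditions (14) require $|q|\ge\rho_0\rho_1$ and $|q|\ge\rho_n\rho_{n'}|R_n|$ respectively. These lower bounds have a positive infimum, which proves (b).

The lower bounds tend to $\rho^2>r$. So only finitely many pairs have bad points in $|q|\le r$, and none do if $|\operatorname{Im}\nu|$ is large. For each pair the bad points in $|q|\le r$ form a compact set, because $\operatorname{Re}t$ and $\operatorname{Re}(k_nt)$ are independent real coordinates. This proves (c). ∎

## 6. Proofs of Theorem 2 and the corollaries

### Proof of Theorem 2

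Take $r=e^{-\varepsilon}$ and $\rho=e^{-\varepsilon/4}$. No $\Delta_l(Y_n)$ vanishes on $S_n$. Hence $y$ has no poles in $S_n$ for odd $n$. For even $n$ its poles are the zeros of $Y_n-1$, with the same multiplicities.

For even $n$ there is the exact factorisation
$$Y-1=\frac{(\xi-\Xi_+(\kappa))(\xi-\Xi_-(\kappa))}{2\xi},\qquad\Xi_\pm(\kappa)=\frac{(\kappa\pm\theta_\infty)^2-\theta_1^2}{\kappa^2},$$
and $\Xi_+(k_n)\Xi_-(k_n)=R_n\ne0$. After enlarging $k_*$ and shrinking $\rho_*$, Lemma 6 shows that
$$h^\pm_n=\log\frac{\Xi_\pm(k_n+\psi)}{\Xi_\pm(k_n)}-\varphi$$
is a well-defined element of $\mathcal A^0_{\rho_n}$ of norm $O(|k_n|^{-2})$. The poles in $S_n$ are therefore exactly the roots of the equations
$$k_n(t-t^\pm_{n,m})=h_n^\pm(t),\qquad\text{where }|h_n^\pm|\le C|q|M_n|k_n|^{-2}. \tag{15}$$
The constants may depend on $\nu$, but they are uniform for large $|\operatorname{Im}\nu|$.

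*Each label gives a pole.* Consider labels with $\operatorname{Re}t^\pm_{n,m}\le-\varepsilon/2$, and put $\omega=|\exp t^\pm_{n,m}|\,|k_n|^{-2}$. Only finitely many labels have $\omega$ above a given positive number, and none do if $|\operatorname{Im}\nu|$ is large.

Let $\eta=\min(1,\varepsilon/20)$. On the disc $|k_n(t-t^\pm_{n,m})|\le\eta$ the quantity $M_n$ is uniformly bounded. For small $\omega$ this disc lies in $S_n$. Indeed, either $|k_n|$ is large, and then $|q|M_n\le e^{-\varepsilon/2+3\eta}<\rho$, or $|q|$ is very small. On the disc $h^\pm_n=O(\omega)$. By Rouché's theorem, (15) has exactly one root there. It is simple and satisfies (5).

*Each pole has a label.* By Theorem 1(c), a pole in $\operatorname{Re}t\le-\varepsilon$ outside a compact set lies in some $S_n$ and solves (15). Since $h^\pm_n$ is bounded, so is $M_n$ at the pole. Thus $h^\pm_n=O(|q||k_n|^{-2})$ there.

If $n$, $\operatorname{Re}t$ and $M_n$ are all bounded, then so is $t$. Hence $h^\pm_n$ is small at all poles outside a compact set, and at all poles if $|\operatorname{Im}\nu|$ is large. Such a pole lies in the disc of its label.

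*No pole is counted for two values of $n$.* At a pole with index $n$,
$$\operatorname{Re}(\nu t)-n\operatorname{Re}t=\ell_n+O(|h^\pm_n|).$$
Here $\ell_n=\log|\Xi_\pm(k_n)/c_n|$ for $n\ge1$, and $\ell_n$ is the negative of this for $n\le0$. Since $R_n=1+O(|k_n|^{-2})$, the $\ell_n$ converge as $n\to+\infty$ and as $n\to-\infty$, to limits independent of the sign in $\Xi_\pm$.

Suppose poles tending to infinity each had two indices $n_1\ne n_2$. Then
$$|n_1-n_2|\,|\operatorname{Re}t|\le|\ell_{n_1}-\ell_{n_2}|+o(1).$$
So $\operatorname{Re}t$ and $n_1-n_2$ are bounded. Along a subsequence, $n_1$ and $n_2$ then tend to the same one of $\pm\infty$. The right side tends to zero, a contradiction. For large $|\operatorname{Im}\nu|$, both $\ell_{n_1}-\ell_{n_2}$ and the error term are $O(1/|\operatorname{Im}\nu|)$, so no coincidence occurs at all.

*Counting.* The poles are $(2\pi im+O(1))/k_n$. Their real parts are $2\pi m\operatorname{Im}k_n/|k_n|^2+O(1/|k_n|)$. For a given $n$ and sign, the number of poles in the region is thus
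$$\frac1{2\pi}\Big(T|k_n|-\frac{\varepsilon|k_n|^2}{|\operatorname{Im}\nu|}\Big)_++O(|k_n|),$$
and it is zero unless $|k_n|=O(T)$. Since $|k_n|=|n|+O(1)$, summing over both signs and all even $n$ gives
$$\frac1\pi\int_0^{T|\operatorname{Im}\nu|/\varepsilon}\Big(Tz-\frac{\varepsilon z^2}{|\operatorname{Im}\nu|}\Big)dz+O(T^2).$$
This is (6). ∎

### Proof of Corollary 3

Write $W=W_n$ and $2Y_n=\zeta+\zeta^{-1}$. By (4), $2Y_n=W+W^{-1}+O(M_n/n^2)$. If $|W|\ge1$, this gives
$$(1-\zeta/W)(1-\zeta^{-1}/W)=O(n^{-2}).$$
So one of $\zeta^{\pm1}$ equals $W(1+O(1/|n|))$. The case $|W|<1$ is symmetric. Hence $Y_n=\cosh w$ with $w=\log W_n+O(1/|n|)$. Taking $u=nt+w$ for $n\ge1$ and $u=nt-w$ for $n\le0$, and using (3), proves the first claim.

The ratio $s_-/s_+=\prod_{n\in\mathbb Z}R_n$ follows from the sine product, in the form
$$\prod_{n\text{ even}}\Big(1-\frac{z^2}{(\nu-n)^2}\Big)=\frac{\cos\pi z-\cos\pi\nu}{1-\cos\pi\nu},$$
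and from the same identity with $\nu$ replaced by $\nu-1$.

For PVI$_\mu$ we use [G1, Theorem 2(i) and §5.1]. With $\sigma=1-\nu$ and $a=-16^\sigma s/4$, it states that
$$x_0=2\sin\frac{\pi\sigma}2,\qquad x_1=i\Big(\frac{\sqrt a}{fG}-\frac G{\sqrt a}\Big),\qquad x_\infty=e^{i\pi\sigma/2}\frac{\sqrt a}{fG}+e^{-i\pi\sigma/2}\frac G{\sqrt a},$$
where
$$f=\frac{2\cos^2(\pi\sigma/2)}{\cos\pi\sigma-\cos2\pi\mu},\qquad G=\frac{4^\sigma\,\Gamma(\frac{1+\sigma}2)^2}{2\,\Gamma(1-\mu+\frac\sigma2)\Gamma(\mu+\frac\sigma2)}.$$
Euler's product for $\Gamma$ gives $G^2=\frac14 16^\sigma\prod_{n\ge1}R_n$, so $a/G^2=-s_+$. Also $1/f=\sqrt{s_-}/\sqrt{s_+}$. Choosing $\sqrt a/G=-i\sqrt{s_+}$ gives (7). ∎

### Proof of Corollary 4

The modular group acts on solutions of PVI$_\mu$ by analytic continuation and by the symmetries $x\mapsto1-x$ and $x\mapsto1/x$. These preserve poles. The corresponding action on triples is the braid action ([DM]; [G1, §§6–7]), which has the following description.

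Attach to each vertex of the Farey tessellation the number $|x_0|$ of the solution read at that cusp. Each triangle then carries a triple of the braid orbit, up to signs. Adjacent triangles differ by a move $x_\infty\mapsto x_0x_1-x_\infty$.

For $(3,3,3)$ the attached numbers are $3\mathsf m$, with $\mathsf m$ a Markov number. They increase strictly away from the initial triangle, so only finitely many cusps have $\mathsf m$ below a given bound.

By [G1, Theorem 2], the solution at each cusp is some $y_{\nu,s}$ with $\nu$ purely imaginary and $2\cosh(\pi|\nu|/2)=3\mathsf m$. So $\nu$ is non-real and non-degenerate, and $|\operatorname{Im}\nu|\to\infty$ over the cusps.

The modular images of the horodisc $\operatorname{Re}t\le-\pi\sqrt3/2$ cover $\mathbb H$. Apply Theorems 1(c) and 2 in each of them. At all but finitely many cusps there is no exception. Each remaining cusp contributes a compact set and finitely many poles. ∎

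## 7. Proof of Theorem 5

Work on a horizontal ray, with $T=-\operatorname{Re}t\ge T_0$ and $T_0$ large. The expansions extend to half-strips by analytic continuation.

### Step 1: the solution is eventually captured by one wall

The mechanism is that of a ball losing energy between receding walls.

Start at a point where $y\notin\{0,1,x,\infty\}$, and choose $n$ with $|\operatorname{Re}(u-nt)|\le T/2$. Follow (10) as long as $|\operatorname{Re}w|<2T/3$. During this time $|Y|\le e^{2T/3}$ and $U_Y=O(e^{-T})$. The relation $I=0$ gives $|P|\le C(1+|Y|)\sqrt{1+|K|}$, and so
$$|K'|\le Ce^{-T/3}\sqrt{1+|K|}. \tag{16}$$
In particular the solution of (10) does not blow up.

Suppose $|\operatorname{Re}w|$ reaches $2T/3$. After a reflection we may assume $\operatorname{Re}w=-2T/3$. The boundary is reached from inside, so $p=w'$ satisfies $\operatorname{Re}p\ge2/3$.

Switch to wall $n+1$, whose coordinate $w-t$ has real part $T/3$. The old and new energies are
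$$K=p^2+O(e^{-T/3}),\qquad\tilde K=(p-1)^2+O(e^{-T/3}).$$
Since $|p-1|^2\le|p|^2-1/3$, we get $|\tilde K|\le|K|-1/4$.

By (16), $\sqrt{1+|K|}$ stays bounded, and the total increase of $|K|$ between switches is finite. Each switch lowers $|K|$ by at least $1/4$, so there are only finitely many switches.

By periodicity we may take the final wall to be $n=0$ or $n=1$. There $K=k^2+O(e^{-T/3})$ for some $k$ with $\operatorname{Re}k\ge0$, and (10) gives
$$Y''=\big(k^2+O(e^{-T/3})\big)Y+A+O(e^{-T}). \tag{17}$$

### Step 2: the case $\operatorname{Re}k>0$

Regard (17) as a linear equation. By standard asymptotic integration [H, Ch. X], its homogeneous part has solutions $e^{\pm kt}(1+O(e^{-\eta T}))$ for some $\eta>0$. Variation of constants gives
$$Y+A/k^2=c\,e^{-kt}\big(1+O(e^{-\eta T})\big)+O(e^{-\eta T}),$$
with the corresponding estimate for $Y'$.

*Suppose $c\ne0$.* Then $\operatorname{Re}k\le2/3$, and we may take $w=kt-\log2c+O(e^{-\eta T})$. Put $u=w$ and $\nu=k$ if $n=0$. Put $u=t-w$ and $\nu=1-k$ if $n=1$.

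For a suitable $s$, the difference $\chi$ between $u$ and the solution (2) tends to zero together with $\chi'$. The form $\Phi(e^u,qe^{-u})$ of the force gives $|\chi''|\le Ce^{-\eta'T}|\chi|$ with $\eta'>0$. Integrating twice from infinity yields $\chi=0$. This is type (I).

*Suppose $c=0$.* Adjoin $q'=q$ to (10). Then $(Y,P,K,q)$ converges exponentially to the equilibrium $(-A/k^2,0,k^2,0)$. The relation $I=0$ gives $\mathcal R(k)=0$, so $k\in\{\pm a_n\pm b_n\}$. The eigenvalues at the equilibrium are $k,-k,0,1$.

By the strong stable manifold theorem, the orbits converging exponentially as $T\to\infty$ fill a holomorphic invariant surface, tangent to the generalised eigenspaces of $k$ and $1$. The functions $q$ and $\zeta=Y+A/k^2$ are coordinates on it. It meets $q=0$ in the line $K=k^2$, $P=k\zeta$. The flow on it is therefore a Briot–Bouquet equation
$$\zeta'=k\zeta+q\,h(q,\zeta),$$
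with $h$ holomorphic.

The Poincaré–Dulac theorem [IY, §5] applies, since $\operatorname{Re}k>0$. The only possible resonant monomial in this equation is $q^k$, for integer $k$. So a holomorphic change $\zeta=z+q\,\tilde h(q,z)$ reduces it to $z'=kz+\tilde cq^k$, with $\tilde c=0$ unless $k$ is an integer. Hence $z=(\mathrm{const}+\tilde c\,t)q^k$. This is type (III).

### Step 3: the case $\operatorname{Re}k=0$

The unperturbed propagator in (17) grows at most linearly. Gronwall's inequality gives $Y,Y'=O(T^2)$. Then (10) gives $K-k^2=O(T^2e^{-T})$ and
$$Y''-k^2Y-A=O(T^4e^{-T}).$$
So $Y=Y_*+h$, where $Y_*''=k^2Y_*+A$ and $h,h'=O(T^4e^{-T})$. The difference of the two sides of the second equation in (8) is constant. It tends to zero because $I=0$, so (8) holds.

To obtain the series, take a base point on the ray and let $\lambda\le0$ be the displacement from it. Let $(q,z_0,z_1)$ be the values of $(q,Y_*,Y_*')$ at the base point. Then
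$$h(\lambda)=\int_{-\infty}^\lambda\frac{\sinh k(\lambda-\lambda')}k\Big[Y\int_{-\infty}^{\lambda'}2U_YY'+(Y^2-1)U_Y\Big]d\lambda', \tag{18}$$
where $Y=Y_*+h$, and at time $\lambda$ the function $U_Y$ is evaluated at $(Y(\lambda),qe^{\lambda})$. For $k=0$ the kernel is $\lambda-\lambda'$.

Now treat $(q,z_0,z_1)$ as independent variables, and put $\Lambda=1+|z_0|+|z_1|$. Use the norm $\sup(|h|+|h'|)$. On the ball of radius $2$, for small $|q|\Lambda^2$, we have
$$|Y|+|Y'|\le C\Lambda(1+\lambda^2),\qquad|U_Y|\le C|q|e^\lambda .$$
So the right side of (18) is holomorphic on this ball and has norm at most $C|q|\Lambda^2$. It is therefore a contraction of the unit ball when $|q|\Lambda^2<\epsilon_0$, for some $\epsilon_0>0$.

The fixed point is holomorphic in $(q,z_0,z_1)$ and vanishes at $q=0$. Hence
$$h(0)=\sum_{j\ge1}q^jp_j(z_0,z_1),$$
where $p_j$ is entire and $|p_j|\le(\Lambda^2/\epsilon_0)^j$. So $p_j$ is a polynomial of degree at most $2j$. For distant base points the given $h$ lies in the unit ball, and so it is this fixed point. This is type (II).

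### Step 4: non-real $k$

Every series (4) at wall $0$ or $1$, with non-real $k$ and $W$ a non-zero multiple of $q^k$, represents some $y_{\nu,s}$. It suffices to identify our solution with such a series.

In type (II), a non-constant $Y_*$ equals $\frac12(W+\mathcal R(k)/W)-A/k^2$ for such a $W$, after possibly replacing $k$ by $-k$. The series (4) equals $Y_*+O(q)$ on the ray and has $K=k^2+O(q)$. So it is the fixed point of (18).

In type (III), take $W=2cq^k$. The series (4) has no negative powers of $W$, so it converges exponentially to the equilibrium. Hence it equals $H(q,c'q^k)$ for some $c'$. The exponents $j+mk$ are distinct, and comparing the coefficients of $q^k$ gives $c'=c$. ∎
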